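\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\w}{W^{s,p}_0(\Omega)}
\newcommand{\fpl}{(-\Delta)_p^s\,}
\newcommand{\ds}{{\rm d}_\Omega^s}
\newcommand{\cs}{C_s^0(\overline{\Omega})}

\title[The fractional logistic equation: a short proof]{The logistic equation for the fractional $p$-Laplacian: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Iannizzotto, Mosconi and Papageorgiou on the positive solutions of the logistic equation for the degenerate fractional $p$-Laplacian. One elementary inequality yields positivity, uniqueness, strict ordering and the mountain pass geometry. The proof needs no regularity theory and works on every bounded open set. On $C^{1,1}$ domains, the boundary behavior of the solutions then follows from known estimates for bounded right-hand sides.
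\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

\noindent
This note concerns the Dirichlet problem
\[(P_\lambda) \qquad \begin{cases}
\fpl u = \lambda u^{q-1}-u^{r-1} & \text{in $\Omega$} \\
u > 0 & \text{in $\Omega$} \\
u = 0 & \text{in $\R^N\setminus\Omega$,}
\end{cases}\]
with parameter $\lambda>0$, in a nonempty bounded open set $\Omega\subset\R^N$, $N\ge 2$. Our standing assumptions are
\begin{equation}\label{hyp}
p\ge 2,\qquad 0<s<1,\qquad ps<N,\qquad 1<q<r<p^*_s=\frac{Np}{N-ps}.
\end{equation}
The fractional $p$-Laplacian $\fpl$ is defined in \eqref{op} below, and solutions are weak solutions in $\w$. One calls the problem subdiffusive, equidiffusive or superdiffusive when $q<p$, $q=p$ or $q>p$, respectively.

Equations of this type describe steady states of a diffusing population with limited resources. For local operators, pairs of positive solutions at large values of the parameter go back to Rabinowitz \cite{R}. For the superdiffusive $p$-Laplacian equation, Takeuchi \cite{T} obtained a threshold for existence, a maximal solution, and a second solution beyond the threshold; see also \cite{IP}. Problem $(P_\lambda)$ was solved on $C^{1,1}$ domains by Iannizzotto, Mosconi and Papageorgiou \cite[Theorem 1.1]{IMP}. We reprove their result, together with its sharper forms \cite[Theorems 3.1, 4.1, 5.5]{IMP}. In the statement, $\hat\lambda_1$ is the first eigenvalue \eqref{pev}, and $\cs$ is the weighted space of Subsection \ref{ss2}.

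\begin{theorem}\label{main}
Let $\Omega\subset\R^N$ be a nonempty bounded open set, and assume \eqref{hyp}.
\begin{itemize}
\item[$(a)$] Let $q<p$. For each $\lambda>0$, problem $(P_\lambda)$ has exactly one solution $u_\lambda$. Moreover, $u_\lambda>u_\mu$ in $\Omega$ if $\lambda>\mu>0$, and $u_\lambda\to0$ as $\lambda\to0^+$.
\item[$(b)$] Let $q=p$. Problem $(P_\lambda)$ has no solution for $\lambda\le\hat\lambda_1$, and exactly one solution $u_\lambda$ for $\lambda>\hat\lambda_1$. Moreover, $u_\lambda>u_\mu$ in $\Omega$ if $\lambda>\mu>\hat\lambda_1$, and $u_\lambda\to0$ as $\lambda\to\hat\lambda_1^+$.
\item[$(c)$] Let $q>p$. There is $\lambda_*>0$ such that $(P_\lambda)$ has no solution for $\lambda<\lambda_*$, a solution $u_*$ for $\lambda=\lambda_*$, and at least two solutions $u_\lambda>v_\lambda$ for $\lambda>\lambda_*$. Moreover, $u_\lambda>u_\mu$ in $\Omega$ if $\lambda>\mu>\lambda_*$, and $u_\lambda\to u_*$ as $\lambda\to\lambda_*^+$.
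\end{itemize}
The inequalities hold almost everywhere, and the limits are in $\w$. If $\Omega$ is a $C^{1,1}$ domain, then all solutions and the above differences $u_\lambda-u_\mu$, $u_\lambda-v_\lambda$ belong to ${\rm int}(\cs_+)$, hence are positive at every point of $\Omega$, and the limits hold in $\cs$ as well.
\end{theorem}

The proof in \cite{IMP} takes place largely in $\cs$. It relies on an a priori $L^\infty$ bound \cite{CMS}, fine boundary regularity \cite{IMS1}, a Brezis--Oswald type comparison principle \cite{IL}, and the equivalence of Sobolev and H\"older local minimizers \cite{IMS2}. It also develops strong maximum and comparison principles from discontinuous barriers and a nonlocal superposition principle. For later developments of this approach see \cite{I,IM}. Other strong maximum and comparison principles for $\fpl$ can be found in \cite{At,BF,DQ,J} and in the recent papers \cite{BRS,LW,YZ}.

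We replace all these tools with Lemma \ref{key}, a lower bound for the quantity
\[\langle\fpl v-\fpl u,(v-u)^+\rangle.\]
It has two main consequences. The first is Proposition \ref{scp}, which gives at once the uniqueness in $(a)$, $(b)$ and every strict inequality between solutions. The second is Lemma \ref{gain}: for $q>p$, dipping slightly below a solution with a smaller parameter costs energy. This produces a local minimizer and a mountain pass directly in $\w$. The only outside tools needed for $(a)$--$(c)$ are the compact Sobolev embedding, the direct method and the classical mountain pass theorem. We use \cite{IMS1} only for the last sentence of the theorem, which is itself a statement about boundary regularity. Our proof of $(a)$ also covers $r\le p$, while \cite[Section 3]{IMP} assumes $r>p$.

Several ideas are borrowed. Comparing $u$ with a multiple of $v$, and absorbing the error by a nonlocal gain, is the idea of \cite[Theorems 2.6, 2.7]{IMP}; here the gain is read off the weak formulation. The term which carries it is the analogue, for a difference of two functions, of the ``good term'' in nonlocal Caccioppoli inequalities \cite{CCV,C}. Proving uniqueness through the largest multiple of one solution lying below another is Krasnosel'ski\u{\i}'s method \cite{K}. We organize case $(c)$ around the maximal solution, as in \cite{T}. For semilinear equations, local minimality was checked directly in the Sobolev topology by Alama \cite{Al}.

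\vskip4pt
\noindent
{\bf Structure of the paper:} Section \ref{sec2} contains the tools common to the three cases, and the passage to $\cs$. Parts $(a)$, $(b)$, $(c)$ are proved in Sections \ref{sec3}, \ref{sec4}, \ref{sec5}, respectively.

\vskip4pt
\noindent
{\bf Notation:} We write $a^\pm=\max\{\pm a,0\}$ and $a^{p-1}=|a|^{p-2}a$ for real $a$. The norm of $L^\nu(\Omega)$ is $\|\cdot\|_\nu$, and $r'=r/(r-1)$. Inequalities between functions are meant a.e.\ in $\Omega$. The letters $c$, $C$ stand for positive constants, not always the same.

\section{Preliminaries}\label{sec2}

\noindent
Let $X=\w$ be the space of those $u\in L^p(\R^N)$ which vanish a.e.\ outside $\Omega$ and satisfy
\[\|u\|^p:=\iint_{\R^N\times\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}}\,dx\,dy<\infty.\]
It is a separable reflexive Banach space, compactly embedded in $L^\nu(\Omega)$ for $1\le\nu<p_s^*$ (apply the embedding theorems of \cite{DPV} in a ball containing $\Omega$). The functional $\|u\|^p/p$ is of class $C^1$, and its derivative $A=\fpl:X\to X^*$ is given by
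\begin{equation}\label{op}
\langle Au,\varphi\rangle=\iint_{\R^N\times\R^N}\frac{(u(x)-u(y))^{p-1}(\varphi(x)-\varphi(y))}{|x-y|^{N+ps}}\,dx\,dy.
\end{equation}
Since $p\ge2$, the integral of $(p-1)|t|^{p-2}$ over an interval of given length is least when the interval is centered at $0$. That is,
\begin{equation}\label{ele}
a^{p-1}-b^{p-1}\ge 2^{2-p}(a-b)^{p-1}\qquad\text{for $a\ge b$.}
\end{equation}
Consequently,
\begin{equation}\label{mon}
\langle Av-Au,v-u\rangle\ge2^{2-p}\|v-u\|^p\qquad\text{for $u,v\in X$.}
\end{equation}

We use two standard variational facts.
\begin{itemize}
\item {\em Direct method.} Let $g$ be a Carath\'eodory function with $|g(x,t)|\le C(1+|t|^{r-1})$, such that $G(x,t)=\int_0^tg(x,\xi)\,d\xi$ is bounded above. Then $\|u\|^p/p-\int_\Omega G(x,u)\,dx$ is $C^1$, coercive and sequentially weakly lower semicontinuous on $X$. So it attains its minimum on every nonempty closed convex set. Its critical points are the solutions of $Au=g(x,u)$.
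\item {\em Mountain pass theorem} (\cite{AR}, \cite[Chapter 4]{MW}). Let $\Phi\in C^1(X)$ satisfy the Palais--Smale condition, let $w\in X$, and let $m$ be the infimum of $\max_\gamma\Phi$ over all paths $\gamma$ from $0$ to $w$. If $m>\max\{\Phi(0),\Phi(w)\}$, then $m$ is a critical value of $\Phi$.
\end{itemize}

For $\lambda\ge0$ put
\[f_\lambda(t)=\lambda(t^+)^{q-1}-(t^+)^{r-1},\qquad M_\lambda=\lambda^{1/(r-q)}.\]
Then $0\le f_\lambda\le M_\lambda^{r-1}$ on $(-\infty,M_\lambda]$, and $f_\lambda<0$ on $(M_\lambda,\infty)$. The direct method applies to $g=f_\lambda$, whose energy is
\begin{equation}\label{phi}
\Phi_\lambda(u)=\frac{\|u\|^p}{p}-\lambda\frac{\|u^+\|_q^q}{q}+\frac{\|u^+\|_r^r}{r}.
\end{equation}
We denote by $S_\lambda$ the set of nonzero critical points of $\Phi_\lambda$. By global minimization, $S_\lambda\neq\emptyset$ whenever $\Phi_\lambda$ takes a negative value.

\begin{lemma}\label{cpt}
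If $\lambda_n\to\lambda$ in $[0,\infty)$ and $\Phi'_{\lambda_n}(u_n)\to0$ in $X^*$, then a subsequence of $(u_n)$ converges in $X$ to an element of $S_\lambda\cup\{0\}$. In particular, $\Phi_\lambda$ satisfies the Palais--Smale condition.
\end{lemma}
\begin{proof}
Testing with $u_n$ gives $\|u_n\|^p\le M_{\lambda_n}^r|\Omega|+o(1)\|u_n\|$, so $(u_n)$ is bounded. Along a subsequence, $u_n\to u$ in $L^r(\Omega)$. Then $f_{\lambda_n}(u_n)\to f_\lambda(u)$ in $L^{r'}(\Omega)$, and so $Au_n\to f_\lambda(u)$ in $X^*$. By \eqref{mon} the subsequence is Cauchy in $X$. Its limit $u$ satisfies $Au=f_\lambda(u)$.
\end{proof}

\subsection{Maximum and comparison principles}\label{ss1}

Set
\[E(w)=\int_\Omega(w^+)^{p-1}\,dx.\]
This functional is continuous on $X$, and $E(w)>0$ unless $w\le0$. The whole proof rests on the next inequality.

\begin{lemma}\label{key}
There is $c_0>0$ such that, for all $u,v\in X$ and $z=(v-u)^+$,
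\begin{equation}\label{key1}
\langle Av-Au,z\rangle\ge c_0\|z\|^p+c_0E(u-v)\|z\|_1.
\end{equation}
In particular, if $Av-Au$ is a function in $L^{r'}(\Omega)$, then
\begin{equation}\label{key2}
Av-Au\le c_0E(u-v)\ \text{ in $\{v>u\}$}\quad\Longrightarrow\quad v\le u.
\end{equation}
\end{lemma}
\begin{proof}
Let $w=v-u$. The integrand of $\langle Av-Au,z\rangle$ is symmetric in $(x,y)$ and vanishes where $w(x)=w(y)$, so we consider pairs with $w(x)>w(y)$. For these,
\[w(x)-w(y)=\alpha+\beta,\qquad \alpha=z(x)-z(y)\ge0,\qquad\beta=w^-(y)-w^-(x)\ge0.\]
By \eqref{ele},
\[\big[(v(x)-v(y))^{p-1}-(u(x)-u(y))^{p-1}\big]\alpha\ge2^{2-p}(\alpha+\beta)^{p-1}\alpha\ge2^{2-p}(\alpha^p+\alpha\beta^{p-1}).\]
Where $w(x)>0>w(y)$, we have $\alpha\beta^{p-1}=z(x)\,w^-(y)^{p-1}$ and $|x-y|\le D:={\rm diam}\,\Omega$. Dividing by $|x-y|^{N+ps}$ and integrating, we get
\[\langle Av-Au,z\rangle\ge2^{2-p}\|z\|^p+2^{3-p}D^{-N-ps}E(u-v)\|z\|_1.\]
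This proves \eqref{key1}. Under the hypothesis of \eqref{key2}, the left side of \eqref{key1} is at most $c_0E(u-v)\|z\|_1$, so $z=0$.
\end{proof}

\begin{proposition}\label{smp}
Every $u\in S_\lambda$ satisfies $0<u\le M_\lambda$, and hence $0\le Au\le M_\lambda^{r-1}$. Thus $S_0=\emptyset$, and for $\lambda>0$ the set $S_\lambda$ consists exactly of the solutions of $(P_\lambda)$.
\end{proposition}
\begin{proof}
Taking $v=0$ in \eqref{key1} gives $c_0\|u^-\|^p\le-\int_\Omega f_\lambda(u)u^-\,dx=0$, so $u\ge0$. Since $(u-M_\lambda)^+\in X$ is a nondecreasing function of $u$, we have by \eqref{op}
\[0\le\langle Au,(u-M_\lambda)^+\rangle=\int_\Omega f_\lambda(u)(u-M_\lambda)^+\,dx.\]
As $f_\lambda<0$ on $(M_\lambda,\infty)$, this forces $u\le M_\lambda$. In particular $Au\ge0$.

Now fix a nonnegative $\varphi\in C_c^\infty(\Omega)$, and let $z_t=(t\varphi-u)^+$ for $t>0$. By \eqref{key1} and H\"older's inequality,
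\[c_0\|z_t\|^p+c_0E(u-t\varphi)\|z_t\|_1\le\langle A(t\varphi),z_t\rangle\le t^{p-1}\|\varphi\|^{p-1}\|z_t\|.\]
The first term gives $\|z_t\|\le Ct$. Since $E(u-t\varphi)\to E(u)>0$ as $t\to0^+$, the second then gives $\|z_t\|_1\le Ct^p$ for small $t$. But $z_t=t\varphi$ in $\{u=0\}$, so $\int_{\{u=0\}}\varphi\,dx\le Ct^{p-1}\to0$. As $\varphi$ is arbitrary, $u>0$.
\end{proof}

For positive functions $u,v$, we write $u\succ v$ if $u\ge tv$ for some constant $t>1$. This implies $u>v$.

\begin{proposition}\label{scp}
Let $0<\mu\le\lambda$, $u\in S_\lambda$, $v\in S_\mu$, and $u\ne v$ (which is automatic if $\mu<\lambda$). If $q\le p$, or if $v\le u$, then $u\succ v$.
\end{proposition}
\begin{proof}
Let $\tau\ge0$ be the largest number with $\tau v\le u$, and suppose that $\tau\le1$. Then $q\le p$ or $\tau=1$, and in both cases $\tau^{p-1}\le\tau^{q-1}$. Since $f_\mu(v)\ge0$,
\begin{equation}\label{scp1}
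A(\tau v)=\tau^{p-1}f_\mu(v)\le(\tau v)^{q-1}(\mu-v^{r-q})\le f_\lambda(\tau v).
\end{equation}
We have $\tau v\ne u$. This is clear if $\tau\in\{0,1\}$, while for $0<\tau<1$ the last inequality in \eqref{scp1} is strict, so that $\tau v\notin S_\lambda$. Hence $E(u-\tau v)>0$.

Let $t>\tau$. In the set $\{tv>u\}$ we have $\tau v\le u<tv$, and therefore
\[f_\lambda(u)\ge\lambda(\tau v)^{q-1}-(tv)^{r-1}=f_\lambda(\tau v)-(t^{r-1}-\tau^{r-1})v^{r-1}.\]
Together with \eqref{scp1}, this gives in the same set
\[A(tv)-Au\le(t^{p-1}-\tau^{p-1})f_\mu(v)+(t^{r-1}-\tau^{r-1})v^{r-1}.\]
As $t\to\tau^+$, the right side tends to $0$ uniformly because $v$ is bounded, whereas $E(u-tv)\to E(u-\tau v)>0$. By \eqref{key2}, $tv\le u$ for some $t>\tau$. This contradicts the choice of $\tau$.
\end{proof}

\subsection{Smooth domains}\label{ss2}

In this subsection only, $\Omega$ is a $C^{1,1}$ domain. Let ${\rm d}_\Omega(x)={\rm dist}(x,\R^N\setminus\Omega)$. The space $\cs$ consists of the functions $u$ such that $u/\ds$ extends continuously to $\overline\Omega$, with norm $\|u/\ds\|_\infty$. Such a function lies in ${\rm int}(\cs_+)$, the interior of the nonnegative cone, exactly when $u\ge c\,\ds$ for some $c>0$.

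We quote two facts from \cite[Theorem 1.1, Lemma 2.3]{IMS1}. There are $\alpha\in(0,s]$ and $C>0$ such that
\begin{equation}\label{reg}
\|u/\ds\|_{C^\alpha(\overline\Omega)}\le C\|Au\|_\infty^{1/(p-1)}\qquad\text{for all $u\in X$ with $Au\in L^\infty(\Omega)$.}
\end{equation}
Also, the solution $e\in X$ of $Ae=1$ satisfies $e\ge c\,\ds$.

\begin{proposition}\label{bdy}
Let $\Omega$ be a $C^{1,1}$ domain, and let $u\in S_\lambda$, $v\in S_\mu$. Then $u\in{\rm int}(\cs_+)$, and $u\succ v$ implies $u-v\in{\rm int}(\cs_+)$. If $(\lambda_n)$ is bounded and a sequence $u_n\in S_{\lambda_n}$ converges in $X$, then it converges in $\cs$ to the same limit.
\end{proposition}
\begin{proof}
By Proposition \ref{smp} and \eqref{reg}, $u\in\cs$. For small $t>0$ we have
\[A(te)-Au\le t^{p-1}\le c_0E(u-te),\]
so $u\ge te\ge c\,\ds$ by \eqref{key2}. The same holds for $v$, and $u\succ v$ means that $u-v$ dominates a positive multiple of $v$. Finally, \eqref{reg} bounds $(u_n/\ds)$ in $C^\alpha(\overline\Omega)$, so the last assertion follows from the Arzel\`a--Ascoli theorem.
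\end{proof}

\section{The subdiffusive case}\label{sec3}

\noindent
Part $(a)$ of Theorem \ref{main} takes the following form.

\begin{theorem}\label{sub}
Let $q<p$. For every $\lambda>0$, the set $S_\lambda$ has exactly one element $u_\lambda$. Moreover, $u_\lambda\succ u_\mu$ for $\lambda>\mu>0$, and $u_\lambda\to0$ in $X$ as $\lambda\to0^+$.
\end{theorem}
\begin{proof}
Fix a nonnegative $\varphi\in X\setminus\{0\}$. Since $q<\min\{p,r\}$, we have $\Phi_\lambda(t\varphi)<0$ for small $t>0$, so $S_\lambda\ne\emptyset$. By Proposition \ref{scp}, two distinct elements $u,v\in S_\lambda$ would satisfy both $u\succ v$ and $v\succ u$, which is impossible. The same proposition gives $u_\lambda\succ u_\mu$. The limit follows from Lemma \ref{cpt}, because $S_0=\emptyset$.
\end{proof}

\section{The equidiffusive case}\label{sec4}

\noindent
For part $(b)$, recall that
\begin{equation}\label{pev}
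\hat\lambda_1=\inf_{u\in X\setminus\{0\}}\frac{\|u\|^p}{\|u\|_p^p}>0.
\end{equation}

\begin{theorem}\label{equ}
Let $q=p$. The set $S_\lambda$ is empty for $\lambda\le\hat\lambda_1$, and has exactly one element $u_\lambda$ for $\lambda>\hat\lambda_1$. Moreover, $u_\lambda\succ u_\mu$ for $\lambda>\mu>\hat\lambda_1$, and $u_\lambda\to0$ in $X$ as $\lambda\to\hat\lambda_1^+$.
\end{theorem}
\begin{proof}
If $u\in S_\lambda$, then $\|u\|^p=\lambda\|u\|_p^p-\|u\|_r^r<\lambda\|u\|_p^p$, so $\lambda>\hat\lambda_1$. Conversely, if $\lambda>\hat\lambda_1$, choose $\varphi\in X$ with $\|\varphi\|^p<\lambda\|\varphi\|_p^p$. Replacing $\varphi$ with $|\varphi|$, we may take $\varphi\ge0$. Since $r>p$, we have $\Phi_\lambda(t\varphi)<0$ for small $t>0$, so $S_\lambda\ne\emptyset$. Uniqueness and monotonicity follow from Proposition \ref{scp} as before. The limit follows from Lemma \ref{cpt}, because $S_{\hat\lambda_1}=\emptyset$.
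\end{proof}

\section{The superdiffusive case}\label{sec5}

\noindent
From now on $q>p$. For large $\lambda$ the functional $\Phi_\lambda$ takes negative values, so
\[\lambda_*=\inf\{\lambda>0:\,S_\lambda\ne\emptyset\}\]
is finite.

\begin{lemma}\label{thr}
We have $\lambda_*>0$ and $S_{\lambda_*}\ne\emptyset$.
\end{lemma}
\begin{proof}
Take $\lambda_n\to\lambda_*$ and $u_n\in S_{\lambda_n}$. By Lemma \ref{cpt} we may assume that $u_n\to u\in S_{\lambda_*}\cup\{0\}$. Testing with $u_n$ gives $\|u_n\|^p\le\lambda_n\|u_n\|_q^q\le C\lambda_n\|u_n\|^q$. Dividing by $\|u_n\|^p$ and passing to the limit, we find $1\le C\lambda_*\|u\|^{q-p}$. So $\lambda_*\ne0$ and $u\neq0$.
\end{proof}

The upper branch will consist of the greatest solutions.

\begin{lemma}\label{max}
For every $\lambda\ge\lambda_*$ there is $u_\lambda\in S_\lambda$ such that $v\le u_\lambda$ for all $v\in\bigcup_{\mu\le\lambda}S_\mu$.
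\end{lemma}
\begin{proof}
The set $T=\bigcup_{\mu\le\lambda}S_\mu\subset X$ is nonempty by Lemma \ref{thr}. Let $b$ be the pointwise supremum of a countable dense subset of $T$. Then $0<b\le M_\lambda$, and $v\le b$ for every $v\in T$ by density. The direct method provides $u\in X$ with
\[Au=\lambda\max\{u,b\}^{q-1}-(u^+)^{r-1}.\]
For $v\in T$, we have in $\{v>u\}$
\[Av\le\lambda v^{q-1}-v^{r-1}\le\lambda b^{q-1}-(u^+)^{r-1}\le Au,\]
so $v\le u$ by \eqref{key2}. Hence $b\le u$, and the equation for $u$ becomes $Au=f_\lambda(u)$. We take $u_\lambda=u$.
\end{proof}

The next estimate replaces the comparison of Sobolev and H\"older minimizers.

\begin{lemma}\label{gain}
Let $0<\mu<\lambda$ and $v\in S_\mu$. There are $c,C>0$ such that, for all $u\in X$,
\[\Phi_\lambda(u)\ge\Phi_\lambda(\max\{u,v\})+c\|(v-u)^+\|_q^p-C\|(v-u)^+\|_q^q.\]
\end{lemma}
\begin{proof}
Let $z=(v-u)^+$ and $\theta=(\mu/\lambda)^{1/(q-1)}<1$. In $\{v>u\}$ we have
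\[f_\mu(v)-f_\lambda(u)\le\mu v^{q-1}-\lambda(u^+)^{q-1}\le C_1z^{q-1},\qquad C_1=\mu(1-\theta)^{1-q}.\]
Indeed, the middle expression is nonpositive where $u\ge\theta v$, and elsewhere $v\le z/(1-\theta)$. By \eqref{key1},
\[\langle\Phi_\lambda'(u),z\rangle=-\langle Av-Au,z\rangle+\int_\Omega\big(f_\mu(v)-f_\lambda(u)\big)z\,dx\le-c_0\|z\|^p+C_1\|z\|_q^q.\]
Apply this with $u+tz$ in place of $u$, where $0\le t<1$. Since $(v-u-tz)^+=(1-t)z$, we get
\[\frac{d}{dt}\Phi_\lambda(u+tz)\le-c_0(1-t)^{p-1}\|z\|^p+C_1(1-t)^{q-1}\|z\|_q^q.\]
Now integrate over $(0,1)$, and use $u+z=\max\{u,v\}$ and $\|z\|_q\le C\|z\|$.
\end{proof}

\begin{lemma}\label{two}
For every $\lambda>\lambda_*$, the set $S_\lambda$ has at least two elements.
\end{lemma}
\begin{proof}
Fix $v\in S_{\lambda_*}$, and let $w$ minimize $\Phi_\lambda$ on the closed convex set $\{u\in X:\,u\ge v\}$. By \eqref{phi} and Lemma \ref{gain}, there is a function $h(t)=ct^p-Ct^q$ such that, for all $u\in X$,
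\begin{equation}\label{two1}
\Phi_\lambda(u)\ge h(\|u\|_q),\qquad\Phi_\lambda(u)\ge\Phi_\lambda(w)+h\big(\|(v-u)^+\|_q\big).
\end{equation}
As $q>p$, we can fix $\rho\in(0,\|v\|_q)$ with $h>0$ on $(0,\rho]$. By the second inequality, $w$ minimizes $\Phi_\lambda$ on the open set $\{u\in X:\,\|(v-u)^+\|_q<\rho\}$. Since $w\ge v>0$, it follows that $w\in S_\lambda$.

Along any path from $0$ to $w$, the quantity $\|u\|_q$ goes from $0$ to $\|w\|_q\ge\|v\|_q$, while $\|(v-u)^+\|_q$ goes from $\|v\|_q$ to $0$. So each of them takes the value $\rho$ somewhere. By \eqref{two1}, the maximum of $\Phi_\lambda$ on the path is at least
\[\max\{\Phi_\lambda(0),\Phi_\lambda(w)\}+h(\rho).\]
Lemma \ref{cpt} and the mountain pass theorem give a critical point different from $0$ and $w$.
\end{proof}

These lemmas yield part $(c)$.

\begin{theorem}\label{sup}
Let $q>p$. Then $S_\lambda\ne\emptyset$ exactly when $\lambda\ge\lambda_*$, where $\lambda_*>0$, and in this case $S_\lambda$ has a greatest element $u_\lambda$. For $\lambda>\lambda_*$ there is $v_\lambda\in S_\lambda$ with $u_\lambda\succ v_\lambda$. Moreover, $u_\lambda\succ u_\mu$ for $\lambda>\mu\ge\lambda_*$, and $u_\lambda\to u_*:=u_{\lambda_*}$ in $X$ as $\lambda\to\lambda_*^+$.
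\end{theorem}
\begin{proof}
The first assertion is contained in Lemmas \ref{thr} and \ref{max}. For $\lambda>\lambda_*$, Lemma \ref{two} allows us to pick $v_\lambda\in S_\lambda\setminus\{u_\lambda\}$. Lemma \ref{max} gives $u_\lambda\ge v_\lambda$ and $u_\lambda\ge u_\mu$, and Proposition \ref{scp} improves both inequalities to $\succ$.

Finally, let $\lambda_n\to\lambda_*^+$. By Lemma \ref{cpt}, a subsequence of $(u_{\lambda_n})$ converges to some $u\in S_{\lambda_*}\cup\{0\}$. We have $u\ge u_*$ because $u_{\lambda_n}\ge u_*$, and $u\le u_*$ because $u_*$ is the greatest element of $S_{\lambda_*}$. So $u=u_*$. As $(\lambda_n)$ was arbitrary, $u_\lambda\to u_*$.
\end{proof}

Theorems \ref{sub}, \ref{equ} and \ref{sup} prove parts $(a)$--$(c)$ of Theorem \ref{main}, with every strict inequality between solutions in the form $\succ$. Proposition \ref{bdy} then gives the assertions for $C^{1,1}$ domains, and the proof of Theorem \ref{main} is complete.

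\end{document}
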